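# Generalized Kähler metrics from deformations of holomorphic Manin triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Kodaira–Spencer stability theorem for compact generalized Kähler manifolds. If $H^2(M,\mathbb R)$ surjects onto $H^2(M,\mathcal O)$ for one of the two complex structures, then a small deformation of the holomorphic Manin triple over the other comes from a generalized Kähler deformation exactly when its Ševera class is real. Gualtieri's unobstructedness theorem is the case where the triple is constant. We also prove a version of Goto's stability theorem that needs no closed pure spinor. Finally, we examine the surjectivity hypothesis. It is automatic in symplectic type. For Gualtieri's deformations it can be weakened in general and removed on compact Lie groups, but it cannot be removed from the stability theorem.

## 1. Introduction

A generalized Kähler structure is a pair $(\mathbb J_1,\mathbb J_2)$ of commuting generalized complex structures subject to a positivity condition. It determines two holomorphic Poisson structures $(I_\pm,\sigma_\pm)$. Each derives from a holomorphic Manin triple, that is, a holomorphic Courant algebroid with two complementary Dirac structures [G3, AGJ]. These triples take the place of the complex structure in Kähler geometry, and one may ask whether the metric survives when they are deformed.

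Two general deformation theorems are available on a compact manifold $M$. Goto [Go] (see also [C]) showed that an analytic deformation of $\mathbb J_1$ extends to the pair, provided that $\mathbb J_2$ has a closed pure spinor. Gualtieri [G4, Corollary 7.2], building on Hitchin [H] and Fiorenza–Manetti [FM], needs no spinor, but assumes of $I_+$ that
$$H^2(M,\mathbb R)\longrightarrow H^2(M,\mathcal O)\quad\text{is surjective.}\tag{S}$$
He proved that every real closed $(1,1)$-form $\omega$ then generates a *Hamiltonian deformation*, which fixes $(I_-,\sigma_-)$ and moves $I_+$ along $\sigma_+(\omega)$. Such deformations have since been used to define generalized Kähler classes and cones [GS, AGJ] and to construct metrics of constant scalar curvature [APS]. A Hamiltonian deformation never changes the equivalence class of the Manin triple over $I_-$.

Our aim is to let this triple vary arbitrarily. Under the same hypothesis (S), we show that a nearby triple is realized by a generalized Kähler structure if and only if its Ševera class in $H^3(M,\mathbb C)$ is real, and we describe all its nearby realizations (Theorem 4.2). If (S) holds for both $I_\pm$, then independent deformations of $\mathbb J_1$ and $\mathbb J_2$ can be made to commute by gauge transformations (Theorem 4.4). Without (S), we obtain Goto's conclusion from a first-order condition in place of the spinor (Theorem 4.6).

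We then turn to (S) itself. It holds for Kähler manifolds and for compact complex surfaces. We prove that it also holds for every compact generalized Kähler manifold of symplectic type (Theorem 5.3). Such manifolds are expected to be Kähler, as a case of the Streets–Tian conjecture [ST], but we do not assume this. On the other hand, (S) fails on compact semisimple groups of rank at least four. We prove Gualtieri's conclusion under a weaker hypothesis (Theorem 6.1), and with no hypothesis on compact Lie groups (Theorem 6.3). These groups also show that (S) cannot be removed from Theorem 4.2. We do not decide whether Hamiltonian deformations are unobstructed on every compact generalized Kähler manifold.

Section 2 recalls the Dirac description of generalized Kähler geometry from [G4], on which the whole argument rests. In Section 3 we use Kuranishi's method to find the obstruction to making a Dirac structure holomorphic Poisson by a real gauge transformation. This is a variant of the rigidity theorem of Bailey, Cavalcanti and van der Leer Durán [BCL], stated there for $H^2(M,\mathcal O)=0$. The stability theorems follow in Section 4. Sections 5 and 6 concern the hypothesis (S).

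## 2. Dirac structures and their variations

Throughout, $M$ is compact and connected of real dimension $2n$. For a closed complex 3-form $H$, we equip $T_{\mathbb C}\oplus T^*_{\mathbb C}$ with the projection $\pi$ to $T_{\mathbb C}$ and with
$$\langle X+\xi,Y+\eta\rangle=\tfrac12(\xi(Y)+\eta(X)),\qquad [X+\xi,Y+\eta]=\mathcal L_X(Y+\eta)-i_Yd\xi+i_Yi_XH.$$
An *$H$-Dirac structure* is a smooth, involutive, maximal isotropic subbundle. We omit $H$ when it is zero. The gauge transformation $e^\beta(X+\xi)=X+\xi+i_X\beta$ takes $H$-Dirac structures to $(H-d\beta)$-Dirac structures.

Maximal isotropic subbundles $A,B$ are *transverse* if $\pi(A)+\pi(B)=T_{\mathbb C}$. Their rescaled difference
$$D(A,B)=\{X+\tfrac1{2i}(\xi-\eta)\ :\ X+\xi\in A,\ X+\eta\in B\}$$
is then maximal isotropic, and is Dirac if $A$ and $B$ are both $H$-Dirac. Moreover, $\pi$ identifies $A\cap B$ with $D(A,B)\cap T_{\mathbb C}$ [G4, §2]. From the definition,
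$$D(e^{\beta_1}A,e^{\beta_2}B)=e^{(\beta_1-\beta_2)/2i}D(A,B).\tag{2.1}$$

The *variation* of a curve $L_t$ of maximal isotropic subbundles is the section $\epsilon$ of $\wedge^2L_0^*$ given by $\epsilon(u,v)=2\langle\dot u,v\rangle$, where $u_t\in L_t$ extends $u$. Thus $e^{t\beta}L$ has variation $\pi^*\beta$. Differentiating the definition of $D$ gives
$$\epsilon_{D(A,B)}=\tfrac1{2i}(\epsilon_A-\epsilon_B),\tag{2.2}$$
where the right side is evaluated on the elements of $A$ and $B$ from which the arguments are formed.

A holomorphic Poisson structure $(I,\sigma)$ is encoded by the Dirac structure
$$L_\sigma=\{X+\sigma\zeta+\zeta\ :\ X\in T_{0,1},\ \zeta\in T^*_{1,0}\}.$$
A Dirac structure $L$ has this form if and only if $T_{\mathbb C}=(L\cap T_{\mathbb C})\oplus(\overline L\cap T_{\mathbb C})$ [G4, Proposition 3.1]. We then call $L$ *holomorphic Poisson*.

For real $H$, a generalized complex structure $\mathbb J$ is given by its $+i$-eigenbundle, an $H$-Dirac structure $L$ with $L\cap\overline L=0$. Two of these form a generalized Kähler structure $(H,L_1,L_2)$ when
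$$L_1=\ell_+\oplus\ell_-,\qquad \ell_+=L_1\cap L_2,\qquad \ell_-=L_1\cap\overline L_2,$$
and $\pm\langle u,\bar u\rangle>0$ for nonzero $u\in\ell_\pm$.

**Proposition 2.1** ([G4, Proposition 4.3, Remarks 4.4]). *For a generalized Kähler structure, the differences*
$$L_{\sigma_+}=D(L_1,L_2),\qquad L_{\sigma_-}=D(L_1,\overline L_2)$$
*are holomorphic Poisson, and $\pi$ identifies $\ell_\pm$ with $T_{0,1}(I_\pm)$. Conversely, let $H'$ be real and let $L_1',L_2'$ be $H'$-Dirac structures that are $C^0$-close to $L_1,L_2$. If both their differences are holomorphic Poisson, then $(H',L_1',L_2')$ is generalized Kähler.*

Fix $0<\alpha<1$. From now on, "close" and "small" refer to the norm $C^{1,\alpha}$. We call a construction *analytic* if it is defined without regard to integrability and is real-analytic near each smooth point for every norm $C^{k,\alpha}$, $k\ge1$. Such a construction takes smooth families to smooth families.

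## 3. Restoring the holomorphic Poisson condition

Fix a holomorphic Poisson structure $(I,\sigma)$. A maximal isotropic subbundle close to $L_\sigma$ is complementary to $T_{1,0}\oplus T^*_{0,1}$, so it has a unique expression
$$L=\{X+\phi X+i_X\gamma+\rho\zeta+\zeta-\phi^*\zeta\ :\ X\in T_{0,1},\ \zeta\in T^*_{1,0}\}.$$
Here $\rho$ is a $(2,0)$-bivector, $\phi:T_{0,1}\to T_{1,0}$, and $\gamma$ is a $(0,2)$-form. We use $(\rho,\phi,\gamma)$ as coordinates, so that $L_\sigma=(\sigma,0,0)$. The coordinates of $e^FL$ are pointwise analytic functions of $F$ and those of $L$. A curve through $L_\sigma$ with variation $\epsilon$ satisfies
$$\epsilon(X,Y)=\dot\gamma(X,Y),\qquad \epsilon(X,\sigma\zeta+\zeta)=\zeta(\dot\phi X),\qquad X,Y\in T_{0,1}.\tag{3.1}$$
In particular, for the curve $e^{tF}L_\sigma$ we have
$$\dot\gamma=F^{0,2},\qquad\dot\phi=-\sigma(F^{1,1}).\tag{3.2}$$

**Lemma 3.1.** *A Dirac structure $L$ close to $L_\sigma$ is holomorphic Poisson if and only if $\gamma=0$. In that case its antiholomorphic tangent bundle is the graph of $\phi$. In all cases, for $X,Y,Z\in T_{0,1}$,*
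$$\bar\partial\gamma(X,Y,Z)=-\partial\gamma(\phi X,Y,Z)-\partial\gamma(X,\phi Y,Z)-\partial\gamma(X,Y,\phi Z).\tag{3.3}$$

*Proof.* Write $\tilde X=X+\phi X$. Then $L\cap T_{\mathbb C}=\{\tilde X: i_X\gamma=0\}$, which gives the first two assertions. The sections $e^\gamma\tilde X$ lie in $L$, so involutivity gives
$$0=2\langle[e^\gamma\tilde X,e^\gamma\tilde Y],e^\gamma\tilde Z\rangle=d\gamma(\tilde X,\tilde Y,\tilde Z).$$
Since $d\gamma$ has type $(0,3)+(1,2)$, this is (3.3). ∎

Choose a Hermitian metric, with Dolbeault Laplacian $\Box$, Green operator $\Box^{-1}$ and harmonic projection $P$. We identify $H^2(M,\mathcal O)$ with the harmonic $(0,2)$-forms. For a $(0,1)$-form $a$, put $\theta_a=d(a+\bar a)$, so that $\theta_a^{0,2}=\bar\partial a$.

**Proposition 3.2.** *There are analytic maps $L\mapsto a(L)\in\operatorname{im}\bar\partial^*$ and $L\mapsto\kappa(L)\in H^2(M,\mathcal O)$, defined near $L_\sigma$ and vanishing there, with the following properties.*

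*i) Their derivatives at $L_\sigma$ are $\dot a=-\Box^{-1}\bar\partial^*\dot\gamma$ and $\dot\kappa=P\dot\gamma$.*

*ii) If $L$ is Dirac, then $\widehat L=e^{\theta_{a(L)}}L$ satisfies, with $C$ independent of $L$,*
$$\|\gamma(\widehat L)-\kappa(L)\|_{1,\alpha}\le C\,\|\phi(\widehat L)\|_{0,\alpha}\,|\kappa(L)|.\tag{3.4}$$
*In particular, $\widehat L$ is holomorphic Poisson if $\kappa(L)=0$.*

*Proof.* Let $\mathcal A^k$ be the space of $(0,1)$-forms of class $C^{k,\alpha}$ orthogonal to the harmonic forms. For $L$ of class $C^{1,\alpha}$ and $a\in\mathcal A^2$, set
$$E(L,a)=\bar\partial^*\gamma(e^{\theta_a}L)+\bar\partial\bar\partial^*a\ \in\ \mathcal A^0.$$
This map is real-analytic near $(L_\sigma,0)$, because $C^{1,\alpha}$ is a Banach algebra. By (3.2), its derivative there is $\bar\partial^*\dot\gamma+\Box\dot a$. Since $\Box:\mathcal A^2\to\mathcal A^0$ is invertible, the equation $E=0$ has a unique small solution $a(L)$, real-analytic in $L$. The two terms of $E$ are $L^2$-orthogonal, so
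$$\bar\partial^*\gamma(\widehat L)=0,\qquad\bar\partial^*a(L)=0.$$
In particular $a(L)\in\operatorname{im}\bar\partial^*$. Define $\kappa(L)=P\gamma(\widehat L)$. Then i) follows by differentiation.

For regularity, note that $E=0$ is a quasilinear second-order system for $a$ whose symbol is close to that of $\Box$. If $L$ is smooth, Schauder theory shows that $a(L)$ is smooth. The linearization in $a$ at this solution is elliptic with smooth coefficients and is invertible $\mathcal A^2\to\mathcal A^0$. It is therefore invertible $\mathcal A^{k+2}\to\mathcal A^k$ for all $k$. The implicit function theorem in these spaces, together with uniqueness, gives analyticity in every Hölder norm.

Now let $L$ be Dirac. Then so is $\widehat L$, whose coordinates we denote by $\phi,\gamma$. Since $\bar\partial^*\gamma=0$, the Schauder estimate for $\bar\partial+\bar\partial^*$ and (3.3) give
$$\|\gamma-\kappa\|_{1,\alpha}\le C_1\|\bar\partial\gamma\|_{0,\alpha}\le C_2\|\phi\|_{0,\alpha}\big(\|\gamma-\kappa\|_{1,\alpha}+|\kappa|\big).$$
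Shrinking the neighbourhood so that $C_2\|\phi\|_{0,\alpha}\le\frac12$, we obtain (3.4). ∎

Let $\mathcal Z^2$ denote the real closed 2-forms and $\mathcal Z^{1,1}$ those of type $(1,1)$. Assuming (S), choose a real subspace $\mathcal W\subset\mathcal Z^2$ mapping isomorphically onto $H^2(M,\mathcal O)$. Then
$$\mathcal Z^2=\mathcal Z^{1,1}\oplus\mathcal C,\qquad \mathcal C=\{w+\theta_a\ :\ w\in\mathcal W,\ a\in\bar\partial^*\Omega^{0,2}\}.\tag{3.5}$$
Indeed, $F-w-\theta_a$ has type $(1,1)$ precisely when $[w^{0,2}]=[F^{0,2}]$ and $a=\bar\partial^*\Box^{-1}(F-w)^{0,2}$. These formulas also bound $|w|$ and $\|a\|_{2,\alpha}$ by a multiple of $\|F\|_{1,\alpha}$.

**Theorem 3.3.** *Assume (S). For every Dirac structure $L$ close to $L_\sigma$, there is a unique small $c(L)\in\mathcal C$ such that $e^{c(L)}L$ is holomorphic Poisson. The map $c$ is analytic, and its derivative at $L_\sigma$ vanishes in directions with $\dot\gamma=0$.*

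*Proof.* At $(L_\sigma,0)$, the derivative of $\kappa(e^wL)$ in $w\in\mathcal W$ is the isomorphism $w\mapsto Pw^{0,2}$. Hence $\kappa(e^wL)=0$ has a unique small solution $w=w(L)$. Put $c(L)=w+\theta_{a(e^wL)}$. Existence, analyticity and the assertion about the derivative follow from Proposition 3.2.

For uniqueness, suppose that $w+\theta_a\in\mathcal C$ is small and $\gamma(e^{w+\theta_a}L)=0$. Then $E(e^wL,a)=0$, so $a=a(e^wL)$. It follows that $\kappa(e^wL)=0$, and so $w=w(L)$. ∎

## 4. Stability of generalized Kähler structures

### 4.1. Deforming a Manin triple

**Definition 4.1.** A *holomorphic Manin triple* $\mathcal T=(H,A,B)$ consists of a closed complex 3-form $H$ and transverse $H$-Dirac structures $A,B$ such that $D(A,B)$ is holomorphic Poisson. Its *Ševera class* is $[H]\in H^3(M,\mathbb C)$. For any complex 2-form $\beta$, it is *equivalent* to
$$e^\beta\mathcal T=(H-d\beta,\ e^\beta A,\ e^\beta B).$$

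This is the usual notion written in smooth terms: reduction by $A\cap B$ gives a holomorphic Courant algebroid in which $A$ and $B$ become complementary [G3; AGJ, §1]. The complex structure and Poisson tensor are part of the data, and may vary with the triple. By (2.1) they depend only on its equivalence class.

We call $(H,L_1,\overline L_2)$ the *negative triple* of a generalized Kähler structure $(H,L_1,L_2)$. Its Poisson structure is $(I_-,\sigma_-)$.

**Theorem 4.2.** *Let $\mathcal T_0$ be the negative triple of a compact generalized Kähler manifold for which $I_+$ satisfies (S). Let $\mathcal T$ be a holomorphic Manin triple close to $\mathcal T_0$.*

*i) $\mathcal T$ is equivalent to the negative triple of a generalized Kähler structure if and only if its Ševera class is real.*

*ii) Suppose the class is real. For each small $\omega\in\mathcal Z^{1,1}(I_+)$ there is a real 2-form $b(\mathcal T,\omega)$, analytic in $(\mathcal T,\omega)$ and zero at $(\mathcal T_0,0)$, such that $e^{ib(\mathcal T,\omega)}\mathcal T$ is the negative triple of a generalized Kähler structure. Conversely, if $\beta$ is small and $e^\beta\mathcal T$ is such a triple, then $\operatorname{Im}\beta=b(\mathcal T,\omega)$ for a unique small $\omega$.*

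*iii) We have $b(\mathcal T_0,t\omega)=t\omega+O(t^2)$. Along this family $(I_-,\sigma_-)$ is fixed, and $I_+$ has Kodaira–Spencer class $-[\sigma_+(\omega)]$.*

*Proof.* Reality of the class is necessary, because equivalence preserves it and a generalized Kähler structure has a real 3-form.

Suppose that $\mathcal T=(H',A,B)$ has real class. Then $\operatorname{Im}H'$ is small and exact. Using the Green operator of a Riemannian metric, put $b_0=d^*\Delta^{-1}\operatorname{Im}H'$, so that $b_0$ is small and $db_0=\operatorname{Im}H'$.

Let $\beta$ be small, with imaginary part $b$. The 3-form of $e^\beta\mathcal T$ is real exactly when $b-b_0$ is closed. In that case, the pair whose negative triple would be $e^\beta\mathcal T$ is
$$(L_1',L_2')=(e^\beta A,\ e^{\bar\beta}\overline B),$$
and both members are Dirac for this real 3-form. By (2.1),
$$D(L_1',\overline{L_2'})=D(A,B),\qquad D(L_1',L_2')=e^{b-b_0}L,\qquad\text{where } L=e^{b_0}D(A,\overline B).$$
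Taking $\beta=ib_0$ shows that $L$ is a Dirac structure, and it is close to $L_{\sigma_+}$.

The first difference is holomorphic Poisson by assumption. By Proposition 2.1, the pair is therefore generalized Kähler if and only if $e^{b-b_0}L$ is holomorphic Poisson. Decompose $b-b_0$ by (3.5), and call its first component $\omega$. By Theorem 3.3, the condition holds if and only if $b$ equals
$$b(\mathcal T,\omega):=b_0+\omega+c(e^\omega L).$$
This proves i) and ii).

For $\mathcal T=\mathcal T_0$ we have $b_0=0$ and $L=L_{\sigma_+}$. Since $\omega^{0,2}=0$, Theorem 3.3 gives $c(e^{t\omega}L)=O(t^2)$. Now iii) follows from (3.2) and Lemma 3.1. ∎

**Remarks 4.3.**

1. Part iii) is [G4, Corollary 7.2], up to the sign of $\omega$.
2. A Kähler structure $(I,\Omega)$ has $L_1=T_{0,1}\oplus T^*_{1,0}$ and $L_2=e^{i\Omega}T_{\mathbb C}$. Its negative triple is equivalent to $(0,\ T_{0,1}\oplus T^*_{1,0},\ T_{\mathbb C})$. Varying $I$ in this triple recovers the stability theorem of Kodaira and Spencer.

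### 4.2. Deforming the generalized complex structures

As observed in [G4, Proposition 4.6], real gauge transformations of the two differences can be prescribed independently. For real closed forms $F_\pm$, formula (2.1) shows that replacing $(L_1',L_2')$ by
$$\big(e^{i(F_-+F_+)}L_1',\ e^{i(F_--F_+)}L_2'\big)\tag{4.1}$$
applies $e^{F_+}$ to $D(L_1',L_2')$ and $e^{F_-}$ to $D(L_1',\overline{L_2'})$. We use subscripts $\pm$ for the constructions of Section 3 applied to $(I_\pm,\sigma_\pm)$.

**Theorem 4.4.** *Let $(H,L_1,L_2)$ be a compact generalized Kähler structure for which both $I_\pm$ satisfy (S). Let $L_1',L_2'$ be any generalized complex structures close to $L_1,L_2$, integrable for a common real 3-form. Then there are real closed forms $F_\pm$, analytic in $(L_1',L_2')$, for which (4.1) is generalized Kähler. Each of $F_\pm$ vanishes if the corresponding difference is already holomorphic Poisson.*

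*Proof.* Take $F_+=c_+(D(L_1',L_2'))$ and $F_-=c_-(D(L_1',\overline{L_2'}))$, and apply Proposition 2.1. The last assertion follows from uniqueness in Theorem 3.3. ∎

For example, Hitchin's deformations, as given in [G4, Theorem 5.4], have the form $e^\beta L_{\sigma_+}$, where the closed form $\beta$ is complex and its first-order term may have a $(2,0)$ part. Only real $\beta$ were lifted there to generalized Kähler deformations in general. Theorem 4.4, applied to $(e^{2i\beta}L_1,L_2)$, lifts all of them.

The correction (4.1) may change the isomorphism class of $L_1'$. The following standard Moser argument shows that it does not when $F_\pm$ are exact.

**Lemma 4.5.** *Let $\xi$ be a real 1-form, and suppose that $L_t=e^{it\,d\xi}L$ is generalized complex for $0\le t\le1$. Then $e^{i\,d\xi}L$ is the image of $L$ under a real Courant automorphism, which depends smoothly on the data and is the identity when $\xi=0$.*

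*Proof.* The real sections $\mathbb J_t\xi$ generate automorphisms $\Phi_t$ with $\Phi_0=\mathrm{id}$ and $\frac d{dt}\Phi_tu=[\mathbb J_t\xi,\Phi_tu]$. For a section $u$ of $L$, the section $u_t=e^{it\,d\xi}u$ satisfies
$$\dot u_t=-[i\xi,u_t]=[\mathbb J_t\xi,u_t]-[i\xi+\mathbb J_t\xi,u_t].$$
The last term lies in $L_t$, since $i\xi+\mathbb J_t\xi$ does. Hence $\frac d{dt}(\Phi_t^{-1}u_t)\in\Phi_t^{-1}L_t$, and so $\Phi_t^{-1}L_t$ is constant. ∎

Let $\epsilon$ be the variation of a curve of $H$-Dirac structures through $L_2$. We view $\epsilon|_{\ell_+}$ and $\bar\epsilon|_{\ell_-}$ as $(0,2)$-forms for $I_+$ and $I_-$. They are $\bar\partial$-closed, by (2.2), (3.1) and the linearization of (3.3). We may therefore define
$$\nu(\epsilon)=\big([\epsilon|_{\ell_+}],[\bar\epsilon|_{\ell_-}]\big)\in H^2(M,\mathcal O_+)\oplus H^2(M,\mathcal O_-).$$

**Theorem 4.6.** *Let $(H,L_1,L_2)$ be a compact generalized Kähler structure. Suppose that $L_2=L_2(0)$ belongs to a smooth family $L_2(r)$ of $H$-Dirac structures, with $r$ near $0\in\mathbb R^m$, whose variations are mapped by $\nu$ onto $H^2(M,\mathcal O_+)\oplus H^2(M,\mathcal O_-)$. Then every $H$-Dirac structure $L_1'$ close to $L_1$ is part of a generalized Kähler structure $(H,L_1',L_2')$, with $L_2'$ isomorphic to some $L_2(r)$. The partner $L_2'$ varies smoothly with $L_1'$ and equals $L_2$ when $L_1'=L_1$.*

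*Proof.* Consider the map
$$(L_1',r)\longmapsto\Big(\kappa_+\big(D(L_1',L_2(r))\big),\ \kappa_-\big(D(L_1',\overline{L_2(r)})\big)\Big).$$
By (2.2), (3.1) and Proposition 3.2, its derivative in $r$ at $(L_1,0)$ is $-\frac1{2i}\nu$, which is surjective. Hence it vanishes along a smooth solution $r=r(L_1')$ with $r(L_1)=0$.

Proposition 3.2 now supplies small *exact* real forms $F_\pm$ that make both differences holomorphic Poisson. The corresponding pair (4.1) is generalized Kähler. By Lemma 4.5 it equals $(\Psi_1L_1',\Psi_2L_2(r))$ for real Courant automorphisms $\Psi_1,\Psi_2$. Take $L_2'=\Psi_1^{-1}\Psi_2L_2(r)$. ∎

The hypothesis is vacuous if $H^2(M,\mathcal O_\pm)=0$. We verify it below in symplectic type, where the conclusion is Goto's, and on compact Lie groups, where his theorem does not apply.

## 5. Structures of symplectic type

A generalized Kähler structure has *symplectic type* if $\pi:L_2\to T_{\mathbb C}$ is an isomorphism. After a real gauge transformation, $H=0$ and $L_2=e^{i\Omega}T_{\mathbb C}$ for a symplectic form $\Omega$. We write $\Omega X=i_X\Omega$.

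The definiteness of $\ell_\pm$ says that $i\Omega(X,\overline X)>0$ for nonzero $X\in T_{0,1}(I_\pm)$. Thus $\Omega$ has positive $(1,1)$ part for both complex structures.

For $X\in T_{0,1}(I_+)$ we have $X+i\Omega X\in L_1$ and $X-i\Omega X\in\overline L_2$, so $X+\Omega X\in L_{\sigma_-}$. It follows that
$$\Omega\big(T_{0,1}(I_+)\big)=T^*_{1,0}(I_-),\qquad \sigma_-=(\Omega^{-1})^{2,0}\ \text{ relative to } I_-.\tag{5.1}$$

The form $\psi=e^{-i\Omega}$ is a closed pure spinor for $L_2$. The Clifford action decomposes the differential forms into the joint eigenbundles $U^{p,q}=\wedge^p\overline\ell_+\cdot\wedge^q\ell_-\cdot\psi$ of $\mathbb J_1$ and $\mathbb J_2$. In this indexing, the generalized Kähler identities read as follows.

**Theorem 5.1** ([G1, §4]; see also [C, ASU]). *The operator $d$ is the sum of four components, of bidegrees $(\pm1,0)$ and $(0,\pm1)$. There is a Hermitian inner product, making the $U^{p,q}$ orthogonal, for which the Laplacian of each component equals $\frac14\Delta_d$.*

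Let $\mathcal V$ be the space of closed $(2,0)$-forms for $I_-$.

**Lemma 5.2.** *Every class in $H^2(M,\mathcal O_+)$ is represented by the $(0,2)$ part, relative to $I_+$, of a form in $\overline{\mathcal V}$. Moreover, multiplication by $[\Omega]^{n-2}$ is injective on $H^2(M,\mathbb C)$.*

*Proof.* Use $\pi$ to identify the Lie algebroid $L_2=\ell_+\oplus\overline\ell_-$ with $T_{\mathbb C}=T_{0,1}(I_+)\oplus T_{1,0}(I_-)$. Both summands are involutive, so the de Rham complex becomes a double complex $(A^{p,q},d',d'')$. Here $A^{p,0}$ consists of the $(0,p)$-forms for $I_-$. Restriction to $T_{0,1}(I_+)$ identifies $(A^{\bullet,0},d')$ with the Dolbeault complex of $\mathcal O_+$.

Since $d\psi=0$, the Clifford action of $\wedge^\bullet L_2^*\cong\wedge^\bullet\overline L_2$ on $\psi$ identifies $A^{p,q}$ with the sections of $U^{p,q}$, and $d',d''$ with the components of $d$ of bidegrees $(1,0),(0,1)$ [G2]. By Theorem 5.1, a $d'$-harmonic element of $A^{2,0}$ is $d''$-closed. This proves the first assertion.

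Let $\Lambda$ denote contraction with the bivector dual to $\Omega$, normalized by $\Lambda\Omega=n$. On forms, $\mathbb J_2$ acts as a combination of $\Omega\wedge$ and $\Lambda$ with nonzero coefficients, and it is a scalar on each $U^{p,q}$. If $\chi$ is harmonic, so are its components in the $U^{p,q}$. Hence $\mathbb J_2\chi$ is closed, and so is $\Lambda\chi$. Taking homogeneous parts, we see that every de Rham class has a representative $\chi$ with $d\chi=d\Lambda\chi=0$. By Mathieu's theorem [M], a compact symplectic manifold with this property satisfies the hard Lefschetz theorem. ∎

**Theorem 5.3.** *On a compact generalized Kähler manifold of symplectic type, both $I_+$ and $I_-$ satisfy (S).*

*Proof.* We may assume $n\ge2$. Applying $X+\xi\mapsto X-\xi$ to $(L_1,\overline L_2)$ gives a structure of symplectic type with $I_\pm$ exchanged, so it suffices to treat $I_+$.

We first identify the dual of $H^2(M,\mathcal O_+)$. For 2-forms $\zeta,\eta$, put $R_\zeta=\wedge^2\Omega^{-1}(\zeta)$. A computation in a Darboux basis gives
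$$\eta\wedge{*\zeta}=\eta(R_\zeta)\frac{\Omega^n}{n!},\qquad\text{where}\quad {*\zeta}=\Lambda\zeta\,\frac{\Omega^{n-1}}{(n-1)!}-\zeta\wedge\frac{\Omega^{n-2}}{(n-2)!},\tag{5.2}$$
and $\Omega(R_\zeta)=\Lambda\zeta$.

Let $\zeta\in\mathcal V$. By (5.1), the function $\Lambda\zeta=\pm\sigma_-(\zeta)$ is holomorphic, hence constant, and so $*\zeta$ is closed. Also by (5.1), $R_\zeta\in\wedge^2T_{0,1}(I_+)$, so $*\zeta$ has type $(n,n-2)$ for $I_+$. We obtain a linear functional
$$\lambda_\zeta:H^2(M,\mathcal O_+)\to\mathbb C,\qquad[\gamma]\mapsto\int_M\gamma\wedge{*\zeta}.$$
For the Hermitian metric $i\Omega(X,\overline Y)$ on $T_{0,1}(I_+)$ we have $\bar\zeta(R_\zeta)=-|R_\zeta|^2$. Thus $\lambda_\zeta([\bar\zeta^{0,2}])\ne0$ if $\zeta\neq0$, and $\zeta\mapsto\lambda_\zeta$ is injective. By Lemma 5.2, $\dim\mathcal V\ge\dim H^2(M,\mathcal O_+)$, so every complex-linear functional is of this form.

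Suppose that (S) fails. Then there is a nonzero $\zeta\in\mathcal V$ such that $\operatorname{Re}\lambda_\zeta$ vanishes on the image of $H^2(M,\mathbb R)$. Put $\tau=\zeta+\bar\zeta$. By Poincaré duality, $*\tau$ is exact. Taking $\eta=\Omega$ in (5.2) and integrating shows that the constant $\Lambda\tau$ is zero. Hence $\tau\wedge\Omega^{n-2}$ is exact, and Lemma 5.2 gives $[\bar\zeta]=-[\zeta]$.

Let $m\ge1$ be the largest integer with $\zeta^m\not\equiv0$. Then $2m\le n$ and $\zeta^{2m}=0$, so
$$\int_M\zeta^m\wedge\bar\zeta^m\wedge\Omega^{n-2m}=(-1)^m\int_M\zeta^{2m}\wedge\Omega^{n-2m}=0.$$
Now write $\Omega=\Omega^{1,1}+\mu+\bar\mu$, with $\mu$ of type $(2,0)$ for $I_-$. The left side is a combination, with positive coefficients, of the integrals
$$\int_M(\zeta^m\wedge\mu^k)\wedge\overline{(\zeta^m\wedge\mu^k)}\wedge(\Omega^{1,1})^{n-2m-2k},\qquad 0\le 2k\le n-2m.$$
Each is nonnegative, since $\Omega^{1,1}>0$ and $\zeta^m\wedge\mu^k$ has type $(p,0)$ with $p$ even. The one with $k=0$ is positive, a contradiction. ∎

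**Corollary 5.4.** *In symplectic type, Theorems 4.2, 4.4 and 4.6 hold with no further hypothesis. Moreover, every holomorphic Poisson structure close to $(I_+,\sigma_+)$ underlies a generalized Kähler structure of symplectic type.*

*Proof.* Theorem 5.3 gives the hypotheses of the first two theorems. For the third, use the family $e^\beta L_2$, where $\beta$ is the sum of a form in $\overline{\mathcal V}$ and a closed $(2,0)$-form for $I_+$. The first summand vanishes on $\overline\ell_-$ and the second on $\ell_+$. Hence $\nu$ is surjective, by Lemma 5.2 and its counterpart for $I_-$.

Given $(I',\sigma')$ close to $(I_+,\sigma_+)$, put $L_1'=e^{i\Omega}\{X+2i\xi: X+\xi\in L_{\sigma'}\}$. Then $L_1'$ is close to $L_1$ and $D(L_1',L_2)=L_{\sigma'}$. Theorem 4.4 applies to $(L_1',L_2)$ with $F_+=0$, and symplectic type is an open condition. ∎

## 6. Deformations without the surjectivity hypothesis

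We say that $(I,\sigma)$ has *unobstructed Hamiltonian deformations* if, for every $\omega\in\mathcal Z^{1,1}$, there is a smooth family of real closed forms $F_t=t\omega+O(t^2)$ such that $e^{F_t}L_\sigma$ is holomorphic Poisson.

When this holds for $(I_+,\sigma_+)$, the pairs $(e^{iF_t}L_1,e^{-iF_t}L_2)$ are generalized Kähler for small $t$, by (4.1) and Proposition 2.1. They fix $(I_-,\sigma_-)$ and move $I_+$ with Kodaira–Spencer class $-[\sigma_+(\omega)]$. This is the conclusion of [G4, Corollary 7.2].

### 6.1. Zeros of the Poisson tensor

**Theorem 6.1.** *Let $(M,I,\sigma)$ be a compact holomorphic Poisson manifold. Let $f:N\to M$ be a holomorphic map from a compact complex manifold, possibly disconnected, on whose image $\sigma$ vanishes. If*
$$\mathcal K=\ker\big(f^*:H^2(M,\mathcal O)\to H^2(N,\mathcal O)\big)$$
*lies in the image of $H^2(M,\mathbb R)$, then Hamiltonian deformations are unobstructed.*

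For empty $N$, the hypothesis is (S).

*Proof.* Choose $\mathcal W\subset\mathcal Z^2$ mapping isomorphically onto $\mathcal K$. By Proposition 3.2 and the implicit function theorem, there is a curve $w_t=O(t^2)$ in $\mathcal W$ such that $L_t=e^{t\omega+w_t}L_\sigma$ has $\kappa_t=\kappa(L_t)\in\mathcal K^\perp$. Put
$$F_t=t\omega+w_t+\theta_{a(L_t)}=t\omega+O(t^2),\qquad\gamma_t=\gamma(e^{F_t}L_\sigma).$$

At a zero of $\sigma$, the space $e^{F_t}L_\sigma$ is spanned by $T^*_{1,0}$ and the elements $X+i_XF_t^{0,2}$, so $\gamma_t=F_t^{0,2}$ there. Hence
$$f^*\gamma_t=f^*w_t^{0,2}+\bar\partial f^*a(L_t),$$
which is $\bar\partial$-exact by the choice of $\mathcal W$. The class $[f^*\kappa_t]$ is therefore represented by $f^*(\kappa_t-\gamma_t)$, and (3.4) gives $|[f^*\kappa_t]|\le C|t|\,|\kappa_t|$. Since $f^*$ is injective on the finite-dimensional space $\mathcal K^\perp$, this forces $\kappa_t=0$ for small $t$. Thus $e^{F_t}L_\sigma$ is holomorphic Poisson. ∎

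**Example 6.2.** Let $M=S_1\times S_2$ be a product of generalized Kähler surfaces, each a primary Hopf surface or a parabolic Inoue surface for $I_+$. Since $b_1(S_j)=h^{0,1}(S_j)=1$ and $h^{0,2}(S_j)=0$, the image of $H^2(M,\mathbb R)$ in $H^2(M,\mathcal O)\cong\mathbb C$ is a real line. So (S) fails. However, the Poisson tensor of $S_j$ vanishes on an elliptic curve $E_j$ to which the generator of $H^1(S_j,\mathbb R)$ restricts nontrivially. Theorem 6.1 applies with $N=E_1\times E_2$ and $\mathcal K=0$.

### 6.2. Compact Lie groups

Let $G$ be a compact connected Lie group with a left-invariant complex structure. We recall its description from [P]. There is a maximal torus $\mathbb T$ such that $T_{0,1}$ is given by a subalgebra $\mathfrak s=\mathfrak a\oplus\mathfrak n$, where $\mathfrak t_{\mathbb C}=\mathfrak a\oplus\overline{\mathfrak a}$ and $\mathfrak n$ is the sum of the root spaces of a positive system. The projection $p:G\to G/\mathbb T$ is a holomorphic principal torus bundle over a flag manifold.

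The sheaves $R^qp_*\mathcal O$ are trivial bundles, and $H^j(G/\mathbb T,\mathcal O)=0$ for $j>0$. Restriction to a fibre therefore gives
$$H^q(G,\mathcal O)\cong\wedge^q\mathfrak a^*,\tag{6.1}$$
with representatives the left-invariant forms annihilating $\mathfrak n$. In particular, (S) fails if $G$ is semisimple of rank at least four, and also for $(SU(2)\times U(1))^2$.

**Theorem 6.3.** *Every holomorphic Poisson structure on $G$ has unobstructed Hamiltonian deformations.*

*Proof.* Write $\omega\in\mathcal Z^{1,1}$ as $\omega_0+d\xi$, with $\xi$ real and $\omega_0$ bi-invariant, so that $[\mathfrak g,\mathfrak g]\subset\ker\omega_0$. The form $\omega_0^{0,2}\in\wedge^2\mathfrak a^*$ is $\bar\partial$-exact, hence zero by (6.1). So $\xi^{0,1}$ is $\bar\partial$-closed, and (6.1) gives
$$\omega=\omega_0+\theta_{a_0}+dd^ch,\qquad a_0\in\mathfrak a^*,\quad h\in C^\infty(G,\mathbb R).$$
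Since $a_0+\bar a_0\in\mathfrak t^*$, the form $\theta_{a_0}$ is pulled back from a closed $(1,1)$-form on $G/\mathbb T$.

The quotient $U=\mathfrak g/\ker\omega_0$ is a complex vector space. The projection $\mathfrak g\to U$ is a closed $U$-valued $(1,0)$-form, and it is surjective on $\mathfrak t$. Its local primitives $u$ give holomorphic submersions $q=(p,u)$ to $G/\mathbb T\times U$, which differ by translations. Choose a lattice $\Gamma\subset U$ and put $M'=G/\mathbb T\times U/\Gamma$. Then $\omega_0+\theta_{a_0}=q^*\omega'$ for a translation-invariant real closed $(1,1)$-form $\omega'$ on $M'$.

The image $dq(\sigma)$ is a holomorphic section of a bundle pulled back by $p$, so it is constant on the compact fibres of $p$. It therefore defines a translation-invariant holomorphic Poisson structure $\sigma'$ on $M'$, for which the maps $q$ are Poisson.

Since $M'$ is Kähler, Theorem 3.3 applies to it. Choose the metric and the forms in $\mathcal W$ to be translation-invariant. By uniqueness,
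$$F_t'=t\omega'+c(e^{t\omega'}L_{\sigma'})$$
is then invariant, so $q^*F_t'$ is globally defined.

For a real closed form $F$, the structure $e^FL_\sigma$ is holomorphic Poisson if and only if $FI+I^*F=FQF$, where $Q=4\operatorname{Im}\sigma$ [G4, Remarks 3.6]. This equation is preserved by pullback along holomorphic Poisson maps. Hence $e^{q^*F_t'}L_\sigma=L_{\sigma_t}$ for a holomorphic Poisson structure $(I_t,\sigma_t)$.

Finally, the $Q$-Hamiltonian flow of $h$ gives real closed forms $F''_{s,t}=s\,dd^c_{I_t}h+O(s^2)$, smooth in $(s,t)$, such that $e^{F''_{s,t}}L_{\sigma_t}$ is holomorphic Poisson [G4, Example 4.7]. Take $F_t=q^*F_t'+F''_{t,t}$. ∎

We finish with the standard generalized Kähler structures on $G$ [G3]. Let $g$ be a bi-invariant metric and $H(x,y,z)=-g([x,y],z)$. In terms of left- and right-invariant vector fields, the sections
$$e_+(x)=x^L+g(x^L),\qquad e_-(x)=-x^R+g(x^R)$$
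satisfy $[e_\pm(x),e_\pm(y)]=e_\pm([x,y])$ and $\langle e_\pm(x),e_\pm(y)\rangle=\pm g(x,y)$. The two families commute and are orthogonal. For $g$-isotropic subalgebras $\mathfrak s_\pm=\mathfrak a_\pm\oplus\mathfrak n_\pm$ as above, the bundles $\ell_\pm=e_\pm(\mathfrak s_\pm)$ define a generalized Kähler structure with $I_+$ left-invariant and $I_-$ right-invariant.

If $G$ is nonabelian, its $H$-twisted cohomology vanishes. Neither $L_j$ then has a closed pure spinor, since such a spinor would pair nontrivially with its conjugate.

**Proposition 6.4.** *For each of these structures:*

*i) Every small deformation of $L_1$ as an $H$-Dirac structure extends to a generalized Kähler deformation.*

*ii) If $I_+$ does not satisfy (S), there is a smooth curve $\mathcal T_t$ of holomorphic Manin triples through the negative triple, with constant 3-form, for which no smooth family $\beta_t$ with $\beta_0=0$ makes $e^{\beta_t}\mathcal T_t$ the negative triples of generalized Kähler structures.*

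*Thus the conclusion of Theorem 4.2 holds for these structures if and only if (S) does.*

*Proof.* For $r\in\wedge^2\mathfrak a_\pm^*$, define $r^\sharp:\mathfrak a_\pm\to\overline{\mathfrak a}_\pm$ by $2g(r^\sharp x,y)=r(x,y)$. Then $\mathfrak s_\pm(r)=\operatorname{graph}(r^\sharp)\oplus\mathfrak n_\pm$ is a maximal isotropic subalgebra. The family of $H$-Dirac structures
$$L_2(r_+,r_-)=e_+(\mathfrak s_+(r_+))\oplus e_-\big(\overline{\mathfrak s_-(r_-)}\big)$$
has $\nu=(r_+,-r_-)$ under (6.1). So Theorem 4.6 gives i).

For ii), choose $r\in\wedge^2\mathfrak a_+^*$ with $r/2i$ outside the image of $H^2(G,\mathbb R)$, and put
$$A_t=e_+(\mathfrak s_+(tr))\oplus\ell_-,\qquad\mathcal T_t=(H,A_t,\overline L_2).$$
For small $t$ we have $A_t\cap\overline L_2=\ell_-$, so $\mathcal T_t$ is a holomorphic Manin triple. If $\beta_t$ existed, then $b_t=\operatorname{Im}\beta_t$ would be closed and $e^{b_t}D(A_t,L_2)$ would be holomorphic Poisson. Differentiating $\gamma=0$ by means of (2.2) and (3.1) would give $\dot b^{0,2}+r/2i=0$, contrary to the choice of $r$. ∎

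**Example 6.5.** Let $G$ be nonabelian. Let $K$ be a compact Kähler manifold with $H^1(K,\mathcal O)=H^2(K,\mathcal O)=0$ and a nonzero holomorphic vector field $W$, for instance $\mathbb{CP}^1$. The family used in i) shows that Theorem 4.6 applies to $G\times K$.

A nonzero $v\in\mathfrak a_+^*$ and the field $W$ define closed sections of $L_1^*\cong\overline L_1$. They commute, since they come from different factors. Hence $t\,v\wedge W$ solves the Maurer–Cartan equation and deforms $L_1$ [G2].

We compute the Kodaira–Spencer class of $I_+$ in the resulting generalized Kähler family. By (2.2) and (3.1), the deformation of $L_1$ contributes $v\otimes W\neq0$ to its component in $H^1(G,\mathcal O)\otimes H^0(K,T_{1,0})$. The variation of $r$ and the gauge corrections contribute only terms tangent to $G$, because $\sigma_+$ is tangent to $G$. For the same reason, this class is not of the form $[\sigma_+(\omega)]$. So the deformation is not Hamiltonian, and it starts from a structure with no closed pure spinor.
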